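\documentclass[a4paper,10pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\ex}{\mathbf}
\newcommand{\sm}[1]{\lceil #1\rceil}
\newcommand{\Cr}{C^{\infty,\underline 1}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\EV}{EV}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}

\title[Gromov--Witten invariants of exploded manifolds]{Gromov--Witten invariants of exploded manifolds and their gluing formula: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

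\begin{abstract}
We give a short proof of Parker's theorem that exploded manifolds have Gromov--Witten invariants which are constant in families and obey a tropical gluing formula. Our perturbations depend only on the smooth part and the derivative of a curve. They therefore survive cutting, and the gluing formula comes down to counting roots of unity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper reproves the main result of \cite{egw}: the construction of Gromov--Witten invariants of exploded manifolds, together with their gluing formula. We use the language of \cite{iec}. The target $\ex B$ is basic and complete, and carries a civilized almost complex structure $J$ tamed by $\omega$. Curves are connected and, as in \cite{egw}, have at least one smooth component.

\begin{defn}
Let $\M_{g,[\gamma],\beta}$ consist of the stable holomorphic curves of genus $g$ and class $\beta$ whose tropical part is isotopic to $\gamma$. Let $\M_{g,[\gamma],E}$ be the union of these over $\beta(\omega)=E$. \emph{Gromov compactness} is the hypothesis that each $\M_{g,[\gamma],\beta}$ is compact in the topology of \cite{cem}, and that for given $g,\gamma,E$ only finitely many with $\beta(\omega)\le E$ are nonempty.
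\end{defn}

By \cite{cem}, this hypothesis holds for the explosion of a compact K\"ahler manifold along a simple normal crossing divisor. The invariants below are then invariants relative to that divisor.

The gluing formula needs some notation from \cite{egw}. In a chart, a curve has the form $c\tilde z^{u}$ on an end of slope $u$. The evaluation map $\EV$ to $\End_{[\gamma]}\ex B$ records, for each end, the constant $c$ modulo the subgroup $\{\tilde t^{u}\}$. For a vertex $v$ of $\gamma$, replacing the polytopes containing $\gamma(v)$ by their tangent cones at that point gives the tropical completion $\check{\ex B}_v$. Prolonging the edges at $v$ gives a tropical curve $\gamma_v$ in it. Evaluation of curves in $\check{\ex B}_v$ at the end coming from an edge $e$ takes values in a complete exploded manifold $\ex Z_e$, which is the same for both vertices of $e$. Its polytopes are cones, and we write $Z_e$ for the manifold over their apex. (In \cite{egw}, these spaces are $\mathcal M_e$ and $\mathcal M_{\gamma_e}$.) Repeating each internal edge gives a map
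\[\Delta:\ex Z:=\prod_e\ex Z_e\longrightarrow\prod_v\End_{[\gamma_v]}\check{\ex B}_v .\]
The slope $u_e$ of $e$ is $m_e\geq0$ times a primitive vector, and $g_\gamma$ is the genus of $\gamma$.

\begin{thm}[Parker]\label{main}
Assume Gromov compactness, and let $\M$ be $\M_{g,[\gamma],\beta}$ or $\M_{g,[\gamma],E}$. Let $\psi$ be a $\Cr$ map to an exploded manifold or orbifold $\ex X$, defined on a neighborhood of $\M$ in the stack of $\Cr$ curves.
\begin{enumerate}
\item\label{m1} A small multiperturbation of $\dbar$ cuts out a virtual moduli space $[\M]$. It is a complete, oriented, weighted branched exploded orbifold of the expected dimension, unique up to cobordism. If $\M$ is cut out transversely, we may take $[\M]=\M$.
\item\label{m2} For a closed refined form $\theta$ on $\ex X$, the number $\int_{[\M]}\psi^*\theta$ is independent of choices. It is a finite sum of contributions $\int_{[\M]|_{\gamma'}}\psi^*\theta$ from the curves with a given tropical part $\gamma'$. If $\theta$ is generated by functions, each contribution is independent of choices. If $\ex X$ is oriented, there is a closed, completely supported refined form $\eta$, with class independent of choices, such that $\int_{[\M]}\psi^*\theta=\int_{\ex X}\theta\wedge\eta$ for all closed $\theta$.
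\item\label{m3} Let $\hat{\ex B}\to\ex G$ be a compact basic family satisfying Gromov compactness. Let $\psi$ be a map over $\ex G$ to a submersion $\hat{\ex X}\to\ex G$ with oriented fibers. Then there is a closed refined form on $\hat{\ex X}$ which restricts over each point of $\ex G$ to the class $\eta$ defined by the curves of $\M$ over that point.
\item\label{m4} Suppose that Gromov compactness also holds for each $\check{\ex B}_v$. Let $\eta_{g_v,E_v}$ be the form associated to $\EV$ on $\M_{g_v,[\gamma_v],E_v}(\check{\ex B}_v)$. For every closed refined form $\theta$ on $\End_{[\gamma]}\ex B$ generated by functions,
\[\int_{[\M_{g,[\gamma],E}]|_\gamma}\EV^*\theta=\frac{\prod m_e}{|\Aut\gamma|}\sum_{\substack{\sum g_v=g-g_\gamma\\ \sum E_v=E}}\ \int_{\prod Z_e}\theta\wedge\Delta^*\bigwedge_v\eta_{g_v,E_v},\]
where $\prod m_e$ is taken over internal edges.
\end{enumerate}
\end{thm}

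These four parts correspond to Theorems 2.24, 3.5--3.6, 3.7 and 4.7 of \cite{egw}. Our proof rests on the same foundations as that paper, namely \cite{iec,dre,reg}. The results we take from them are stated in section \ref{inputs}. The proof uses no result of \cite{egw} or of its sequels.

Section \ref{structure} constructs finite dimensional thickenings of $\M$. We give the set of curves a coarse topology which ignores translations by the local torus actions. One transverse fiber product then provides a model for a whole neighborhood. This takes the place of core families, of universal tropical structures, and of the theorem that exploded Deligne--Mumford space represents all $\Cr$ families. We state the results first and then prove them.

Section \ref{forms} integrates over the thickenings. On overlaps they differ only by vector bundles, so a partition of unity is all that is needed to combine them. There are no nested Kuranishi charts to arrange, and no perturbation is built by induction.

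Section \ref{gluing} proves the gluing formula. Perturbations from $\ex B$ and perturbations from the $\check{\ex B}_v$ both make sense on tuples of curves with matching ends. The two sides of the formula are one integral, computed with these two perturbations.

The closest earlier work, besides \cite{egw}, is Parker's second proof in \cite{uts,evc,vfc,gfgw}. That proof passes through embedded Kuranishi structures, Kuranishi categories and stacks of cut curves, and it also gives extensions, such as descendants, which we do not discuss. These are the only two proofs that I know of. There are algebraic counterparts in \cite{ACGS,Ran}, global charts for compact symplectic manifolds in \cite{AMS,HS}, and a general program for logarithmic moduli spaces in \cite{Prep}.

Several of our tools are borrowed. Fixing marked points by transverse constraints is from Fukaya and Ono \cite{FO}. Summing cut-off obstruction spaces goes back to Ruan \cite{Ruan} and Siebert \cite{Sie}, and our thickenings resemble Pardon's \cite{Par}. Integration over local thickenings with Thom forms is due to Chen and Tian \cite{CT}; see also \cite{CLW}. From \cite{egw} we take tropical completion, the smoothing of pushforwards, the plan of comparing two perturbations, and the idea of treating the positions of marked points as free parameters. What is new here is the coarse topology with its local model, and the way these shorten the rest of the argument.

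\section{The $\dbar$ equation near the holomorphic curves}\label{structure}

\subsection{conventions and quoted results}\label{inputs}

For a curve $f$, let $\Gamma(f)$ be the $\Cr$ sections of $f^*T\ex B$, and let $\Gamma_0(f)$ be those which vanish on the ends. Let $Y(f)$ be the $\Cr$ $(0,1)$-forms with values in $f^*T\ex B$ which vanish on all edges. The linearization of $\dbar$ at a holomorphic curve is $D_f:\Gamma(f)\to Y(f)$. We write $\Exp$ for the exponential map of a metric.

\smallskip\noindent
{\bf (F) Fiber products} \cite[sections 9, 10]{iec}. Transverse fiber products of exploded manifolds exist. Their polytopes are those of the product, intersected with affine subspaces.

Note that the map from a fiber product to the product is proper, and finite-to-one on smooth parts. Indeed, by Farkas' lemma, each smooth monomial of the fiber product has a power which is the restriction of a smooth monomial of the product times a unit.

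\smallskip\noindent
{\bf (R) Regularity} \cite[Theorems 1.2, 1.3, Lemma 1.7]{reg}. Let $\hat f$ be a $\Cr$ family of curves, with disjoint sections $s_k$ avoiding the edges. Consider an operator $\nu\mapsto\dbar\Exp_{\hat f}\nu-\Psi(\nu)$, valued in $Y(\hat f)$ by parallel transport, where $\Psi$ is a pointwise $\Cr$ map vanishing on edges. It has the form $E(\nu)+H(\nu)\nabla\nu$, where $E$ vanishes on edges and $H(0)\nabla=\nabla^{0,1}$. Let $D$ be its linearization at $0$, and let $V\subset Y(\hat f)$ be a finite rank subbundle.
\begin{enumerate}
\item[(a)] On each fiber, $D$ has closed image, finite dimensional kernel and cokernel, and the Riemann--Roch index. If $D$ is transverse to $V$ on one fiber, then it is so nearby, and $D^{-1}V$ is a vector bundle there.
\item[(b)] Suppose that on one fiber the operator sends $0$ to $0$, and $D$ maps the sections vanishing at the $s_k$ isomorphically onto a complement of $V$. Then near this fiber there is a $\Cr$ section $\nu$, vanishing on that fiber and along the $s_k$, which the operator sends into $V$.
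\end{enumerate}

\smallskip\noindent
{\bf (I) Integration} \cite[sections 3, 9]{dre}. A compactly supported refined form of top degree is nonzero over only finitely many tropical points, and has finite integral. Stokes' theorem holds for completely supported refined forms. Such forms can be integrated along the fibers of an oriented submersion. This operation commutes with $d$ and with base change, and obeys the projection formula. It is local over the target, so the support need only be complete over the target.

\smallskip
We write the proofs for one target. For a family $\hat{\ex B}\to\ex G$, use charts in which the projection is a coordinate projection \cite[section 10]{iec}, and take products of copies of the target over $\ex G$. Tangent bundles, completeness and orientations are then relative to $\ex G$.

\subsection{nearby curves}

Let $\Sigma$ be the smooth part of the domain of a curve $f$. Its special points are the nodes and the ends. The \emph{jet} of $f$ is $(\Sigma,\sm f,df)$, where $T\ex B$ is regarded as a bundle over $\sm{\ex B}$. Both $\dbar f$ and $D_f$ depend only on the jet. All our curves are \emph{stable}, meaning that $\sm f$ is nonconstant on each unstable component of $\Sigma$. For holomorphic curves in a basic target this is the usual notion.

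Choose smooth points $x=(x_1,\dots,x_l)$ which stabilize $\Sigma$, and let $\mathcal C\to(F,0)$ be the universal unfolding of $(\Sigma,x)$; see \cite{RS}. Near a node it is $zz'=t$. Explode it along the nodal fibers and the ends to get $\ex C\to\ex F$. A \emph{parametrization} of a curve is an isomorphism from a fiber $\ex C_q$ to its domain. We need two facts.
\begin{itemize}
\item An exploded curve is a nodal curve with a gluing parameter $\tilde z\tilde z'=\tilde t\in\CC^*\mathfrak t^{(0,\infty)}$ at each node. So an identification of its smooth part with a fiber of $\mathcal C$ lifts to a unique parametrization.
\item Let $\phi$ be an isomorphism from a fiber of $\mathcal C$ to a fiber of another unfolding $(\mathcal C',x')$. For points $y$ near $\phi^{-1}(x')$ on a nearby fiber, there is a unique isomorphism $\Phi_y$ near $\phi$ onto a fiber of $\mathcal C'$ which takes $y$ to $x'$. It is holomorphic in all variables and multiplies $z,z',t$ by units. So it lifts to a smooth map of explosions.
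\end{itemize}
A \emph{family} will mean a $\Cr$ family of curves whose domain is locally pulled back from some $\ex C\to\ex F$. No other families will be needed.

A chart of $\ex B$ is a subset of a group $\ex H=\R^n\times\ex T^m$. We write this group multiplicatively, with exponential map $\exp:\R^n\times\CC^m\to\ex H$. Cover $\Sigma$ by the interiors of finitely many small closed pieces $D$ in general position, each mapped by $f$ into a chart $U_D\subset\ex H_D$. A piece is a disc, or two discs meeting at a node. Each special point lies in only one piece, as its center. On $D$,
\[f=c\,\tilde z^{u}\exp\big(g(z)+g'(z')\big),\]
where $g'$ occurs only at nodes and $\tilde z^u$ only at special points. Trivialize $\mathcal C$ smoothly away from the nodes, so that the pieces extend to nearby fibers. The same formula then defines a map $f_D$ from the corresponding part of $\ex C$ to $\ex H_D$.

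\begin{defn}\label{top}
A parametrized curve $f':\ex C_q\to\ex B$ is \emph{$\epsilon$-close} to $f$ if $|\sm q|<\epsilon$, the graph of $\sm{f'}$ lies within $\epsilon$ of the graph of $\sm f$, and on each piece
\[f'=c'f_D\exp(g),\qquad c'\in\ex H_D\text{ constant},\qquad \|g\|_{C^1}<\epsilon .\]
The norm uses a metric which is cylindrical near special points.
\end{defn}

Changes of chart are monomials times functions of the smooth part. So the resulting notion of convergence does not depend on the pieces or charts, and it is preserved by the maps $\Phi_y$. We get a first countable topology on parametrized curves, and hence on curves. Families are continuous in this topology. Curves with the same jet have the same neighborhoods, since for them $f'/f_D$ has derivative zero. Call a function of curves \emph{smooth} if it is continuous, and $\Cr$ on every family.

\begin{lemma}\label{compact}
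$\M$ is compact, and is open in the set of holomorphic curves.
\end{lemma}

This is all that sections \ref{structure} and \ref{forms} use about $\M$.

\subsection{markings and cutoff functions}

Let $f\in\M$. Each unstable component of $\Sigma$ contains an open set on which $\sm f$ is an immersion. So we can choose $x$, and smooth functions $h_i:\ex B\to\CC$, such that $h_i\circ f$ has a positive nondegenerate zero at $x_i$. Fix a small $\epsilon$. A \emph{marking} of a curve $f'$ is a parametrization in which $f'$ is $\epsilon$-close to $f$ and
\begin{equation}\label{slice}h_i(f'(x_i))=0\quad\text{for all }i.\end{equation}

\begin{lemma}\label{marking}
The automorphism group $G$ of the jet of $f$ is finite. If $\epsilon$ is small, every curve in some neighborhood of $f$ has exactly $|G|$ markings. They are locally obtained from any given parametrization by maps $\Phi_y$, with $y$ a smooth function of the parametrized curve.
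\end{lemma}

\begin{lemma}\label{cutoff}
For each open neighborhood $\OO$ of $f\in\M$, there is a function $\chi\ge0$ with $\chi(f)>0$ which is smooth near $\M$, zero outside $\OO$, and zero near $\M\setminus\OO$.
\end{lemma}

\subsection{obstruction systems and thickenings}

\begin{defn}\label{datum}
An \emph{obstruction datum} consists of an open set $\OO$ of curves, a covering $A\to\OO$ of finite degree $d$, and linear maps $\lambda(f,\mu):\CC^r\to Y(f)$ for $\mu\in A(f)$, all natural under isomorphisms of curves. We require $\lambda$ to vanish near $\M\setminus\OO$. Near each curve of $\M\cap\OO$, and on each sheet of $A$, we require that for parametrized curves $f'$,
\begin{equation}\label{finite}\lambda(f',\mu)(z)=\Lambda\big(w(f'),z,f'(z)\big).\end{equation}
Here $w$ is a smooth function with values in some $\R^N$, and $\Lambda$ is $\Cr$ on $\R^N\times\ex C\times\ex B$ and vanishes near the edges.

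An \emph{obstruction system} is a finite collection of data. For such a system, put
\[\E(f)=\bigoplus_{i\,:\,f\in\OO_i}(\CC^{r_i})^{A_i(f)},\]
and let $\lambda(f):\E(f)\to Y(f)$ be the sum of the maps $\lambda_i(f,\mu)$. The system \emph{spans} at $f\in\M$ if $D_f\Gamma_0(f)+\lambda(f)\E(f)=Y(f)$.
\end{defn}

Near $f\in\M$, the data with $f\notin\OO_i$ vanish, and the other coverings are trivial over parametrized curves. So we may use the fixed space $\E=\E(f)$ for all nearby parametrized curves $f'$. A \emph{solution} is a pair $(f',a)$ with $a\in\E$ and
\begin{equation}\label{eq}\dbar f'=\lambda(f')a .\end{equation}

\begin{thm}\label{thick}
Suppose that the system spans at $f\in\M$. Then the marked solutions in a small open neighborhood of $(f,0)$ form a family, parametrized by an exploded manifold $W$ with complete polytopes. Moreover:
\begin{enumerate}
\item\label{t1} Every family of such marked solutions comes from a unique $\Cr$ map to $W$.
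\item\label{t2} Some compact $L\subset W$ contains all marked solutions in a smaller neighborhood of $(f,0)$.
\item\label{t3} $\EV$ is a submersion on $W$. For a family of targets, so is $W\to\ex G$.
\item\label{t4} $W$ has a natural orientation, and $\dim W-\dim\E$ is the expected dimension.
\end{enumerate}
\end{thm}

\begin{lemma}\label{exist}
Some obstruction system spans at every curve of $\M$.
\end{lemma}

\subsection{proofs}

The first step is uniqueness of limits.

\begin{lemma}\label{limit}
Suppose that $f_n$ converges to $f$ in one sequence of parametrizations, and to $f'$ in another. Along a subsequence, the two differ by maps $\Phi_{y_n}$, where $y_n\to y$ and $\Phi_y$ is an isomorphism between the jets of $f$ and $f'$.
\end{lemma}

\begin{proof}
Mark on $\Sigma_n$ the union of the two sets of points $x$ and $x'$. A subsequence converges in Deligne--Mumford space to a curve $\Sigma''$. Forgetting points gives contractions $\pi:\Sigma''\to\Sigma$ and $\pi':\Sigma''\to\Sigma'$, which we may assume are the limits of the two parametrizations. Uniform convergence gives $\sm f\circ\pi=\sm{f'}\circ\pi'$. Both $\sm f$ and $\sm{f'}$ are stable, and arise from this map by contracting unstable spheres on which it is constant. Stabilization is unique, so $\pi'=\phi\circ\pi$ for an isomorphism $\phi$.

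In the first parametrization, the positions $y_n$ of the points $x'$ converge to $\phi^{-1}(x')$. The change of parametrization differs from $\Phi_{y_n}$ by an element of the finite group $\Aut(\Sigma',x')$. Both have limit $\phi$, so they are eventually equal. Finally, $C^1$ convergence shows that $\phi$ identifies $df$ with $df'$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{marking}]
Let $\phi\in G$, and let $f'$ be a parametrized curve near $f$. The function $h_i\circ f'$ has a unique zero $y_i$ near $\phi^{-1}(x_i)$. This zero is smooth in $f'$ by the implicit function theorem. So there is exactly one marking $\Phi_y$ near $\phi$. In particular $G$ is discrete. It is compact by Lemma \ref{limit} applied to a constant sequence, so it is finite.

Suppose that further markings existed however small we took $\epsilon$ and the neighborhood. Then we would have $f_n\to f$, with further markings in which $f_n$ also converges to $f$. By Lemma \ref{limit}, a subsequence of these approaches an element of $G$. This is a contradiction.
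\end{proof}

\begin{proof}[Proof of Lemma \ref{cutoff}]
Shrink $\OO$ so that Lemma \ref{marking} applies. By Lemma \ref{limit}, curves with different jets have disjoint neighborhoods. Since $\M\setminus\OO$ is compact, $f$ has an open neighborhood $\OO'\subset\OO$ with $\overline{\OO'}\cap\M\subset\OO$.

Take a smooth function $\varphi$ on $T\ex B$ and a tangent vector $\upsilon$ at a nonspecial point of $\Sigma$, extended to nearby fibers. Summing over the markings $\mu$, with domains $\ex C_q$, gives a smooth function on $\OO$:
\[f'\longmapsto\sum_\mu\Big(|\sm q|^2+\big|\varphi(d(f'\circ\mu)\upsilon)-\varphi(df\,\upsilon)\big|^2\Big).\]
The common zeros of these functions are the curves with the same jet as $f$. So some finite sum $\delta$ of them exceeds $2$ on the compact set $\partial\OO'\cap\M$. On $\OO'$, let $\chi$ be a bump function of $\delta$ which vanishes for $\delta\ge1$. Elsewhere put $\chi=0$.
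\end{proof}

Next comes the local model. Fix a holomorphic curve $f$ and pieces $D$. Choose distinct nonspecial points $s_k\in\Sigma$, and extend them to sections of $\ex C$. Take at least one in each disc of each piece, and one in each component of each overlap. Take enough that no nonzero element of $\ker D_f$ vanishes at all of them.

\begin{lemma}\label{model}
There is an exploded manifold $\ex P$ with complete polytopes, whose points are tuples $p=(q,(b_k))\in\ex F\times\prod_k\ex B$ and whose tangent spaces are those of this product. There is a family $\hat f$ over $\ex P$ with $\hat f_p(s_k)=b_k$. There is also a closed subset $K\subset\ex P$, with finite smooth part, over which $\hat f$ has the jet of $f$. They have the following properties.
\begin{enumerate}
\item For parametrized curves $f'$ near $f$, the tuple $p(f')=(q,(f'(s_k)))$ lies in $\ex P$, and is $\Cr$ on families.
\item If $f_n\to f$, then $p_n=p(f_n)$ eventually lies in each neighborhood of $K$, and $f_n=\Exp_{\hat f_{p_n}}\nu_n$, with $\nu_n(s_k)=0$ and $\nu_n\to0$ uniformly.
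\end{enumerate}
\end{lemma}

\begin{proof}
For each piece choose an index $k(D)$ with $s_{k(D)}\in D$. Let each $b_k$ range over a small neighborhood of $f(s_k)$, and translate $f_D$ to get
\[f_{D,p}=b_{k(D)}\,f_D(s_{k(D)})^{-1}f_D\qquad\text{on the piece $D$ of }\ex C_q .\]
Introduce a small vector $\zeta_{D,k}$ whenever $s_k\in D$, and impose the equations
\begin{equation}\label{P}b_k=f_{D,p}(s_k)\exp(\zeta_{D,k})\qquad\text{in }\ex H_D .\end{equation}
These are transverse because the $\zeta_{D,k}$ are free. By (F) they define an exploded manifold $\ex P$ with complete polytopes, on which $p$ determines $\zeta$. Let $K$ be the set where $\sm q=0$, $\sm{b_k}=\sm{f(s_k)}$ and $\zeta=0$. By (F), its smooth part is finite, and a sequence along which these equations hold in the limit approaches $K$. We shrink $\ex P$ around $K$ as needed.

The tropical part of $f_{D,p}$ stays in the polytope of $U_D$. At vertices this follows from (\ref{P}), and on an internal edge from convexity. On an end, it holds because the polytope is closed and contains a ray in the direction of that end.

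Suppose $p\in K$. On the disc of $D$ containing $s_k$, we have $f_{D,p}=(b_k/f(s_k))f$. The factor $b_k/f(s_k)$ belongs to the torus which acts on the stratum containing $f(s_k)$ and fixes its smooth part. This action commutes with changes of chart. Each component of each overlap contains some $s_k$, so the maps $f_{D,p}$ agree on overlaps. They form a curve with the jet of $f$.

For $p$ near $K$, it follows that $f_{D,p}$ maps into $U_D$. On an overlap, the ratio of two such maps has tropical part zero by (\ref{P}). So this ratio is the exponential of a $\Cr$ function which vanishes over $K$. Multiplying these functions by cutoffs on the domain, patch the maps together one piece at a time. Then make a correction of the same kind near each $s_k$ so that $\hat f_p(s_k)=b_k$. This defines $\hat f$, and changes nothing over $K$.

Finally, if $f'=c'f_D\exp(g)$, then $f'=f_{D,p(f')}\exp\big(g-g(s_{k(D)})\big)$. So $p(f')$ satisfies (\ref{P}) with $\zeta_{D,k}=g(s_k)-g(s_{k(D)})$. Both properties follow.
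\end{proof}

\begin{proof}[Proof of Lemma \ref{compact}]
Convergence in the sense of \cite{cem} implies ours, by Lemma \ref{coarser} in the appendix. So $\M$ is compact. A curve near $f\in\M$ is joined to a curve of $K$ through the path $\Exp(t\nu)$ and the family $\hat f$. A curve of $K$ has the jet of $f$. It therefore has the same genus and class, and a tropical part of the same combinatorial type. So $\M$ is open.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thick}]
Since $\sm K$ is finite, we may work near one point $p_0$ of $K$ at a time. Collect all the functions $w$ from (\ref{finite}) into one, and put $w_0=w(f)$. We first regard $w$ as a free parameter.

Let $\Gamma_s\subset\Gamma(f)$ be the sections vanishing at the $s_k$. Choose a finite rank subbundle $V$ which is complementary to $D_f\Gamma_s$ at $p_0$. Apply (R) over $\ex P\times\R^N\times\E$, near $(p_0,w_0,0)$. We get a family $f'=\Exp_{\hat f}\nu$ with $f'(s_k)=b_k$, such that
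\[\kappa:=\dbar f'-\Lambda(w,\cdot,f')a\]
is a $\Cr$ section of $V$. By Lemma \ref{unique} in the appendix, $\nu$ is the only uniformly small section with these properties on each fiber. It remains to impose three finite dimensional equations. We check that each is transverse at $(p_0,w_0,0)$.

\emph{The equation $\kappa=0$.} Vary $b_k$ and $a$, keeping $q$ fixed. The derivative of $\kappa$ is the class of $D_f\xi-\lambda(f)\dot a$ in $Y(f)/D_f\Gamma_s\cong V$, where $\xi$ is any section with $\xi(s_k)=\dot b_k$. This is onto because the system spans. Its kernel is identified with
\[\{(\xi,\dot a):D_f\xi=\lambda(f)\dot a\}.\]
Because the system spans using only $\Gamma_0(f)$, such a $\xi$ can take arbitrary values on the ends. So $\EV$ is a submersion on $\{\kappa=0\}$. Only vertical variations were used, so for a family of targets the map to $\ex G$ is a submersion too.

\emph{The equation $w=w(f')$.} When $a=0$, neither $f'$ nor $\kappa$ depends on $w$. So the $w$-directions are tangent to $\{\kappa=0\}$, and the derivative of $w-w(f')$ along them is the identity.

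These two equations cut out an exploded manifold $\widetilde W$ of parametrized solutions. By Lemma \ref{model} and the uniqueness of $\nu$, any neighborhood of $K$ in $\widetilde W$ contains all parametrized solutions close enough to $(f,0)$. Each occurs once, at the point $(p(f'),w(f'),a)$. This point is $\Cr$ on families.

\emph{The equations (\ref{slice}).} Reparametrizing $\hat f_{p_0}$ by $\Phi_y$, for $y$ near $x$, gives a family of solutions, and hence a map to $\widetilde W$. Along it the left side of (\ref{slice}) is $h_i(f(y_i))$, which has invertible derivative in $y$.

This defines $W$, and proves (\ref{t1}). For (\ref{t2}), let $L$ be a compact neighborhood of $K$. The directions used for the last two equations change neither $\EV$ nor the point of $\ex G$, which gives (\ref{t3}). All three equations are real valued, so the polytopes of $W$ are those of $\ex P$.

The tangent space of $W$ at $(f',a)$ is the kernel of the surjective linearization
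\begin{equation}\label{lin}T_q\ex F\oplus\Gamma(f')\oplus\E\longrightarrow Y(f')\oplus\CC^l\end{equation}
of (\ref{eq}) and (\ref{slice}). This gives the dimension. The operator (\ref{lin}) differs from the complex linear operator $\nabla^{0,1}$ by terms of finite rank and by terms of order zero which vanish on edges. Scaling these terms to zero orients its determinant line, continuously by (R). Adding a marked point $x$ adds $T_x\Sigma$ to $T_q\ex F$ and $\CC$ to the target, and (\ref{lin}) identifies these preserving orientation. So any two choices of marked points give the same orientation, as we see by comparing each with a third, disjoint choice. A summand of $\E$ on which $\lambda$ vanishes gets its complex orientation.
\end{proof}

\begin{proof}[Proof of Lemma \ref{exist}]
Let $f\in\M$. By (R), $D_f\Gamma_0(f)$ is closed and has finite codimension in $Y(f)$. Sections supported away from the special points are dense. So a complement is spanned by finitely many sections $\phi_j\otimes X_j(f)$, where $X_j$ is a vector field on $\ex B$, and $\phi_j$ is a fiberwise $(0,1)$-form on $\mathcal C$ supported away from the special points. Let $A$ be the covering by markings from Lemma \ref{marking}. Take $\chi$ from Lemma \ref{cutoff}, and put
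\begin{equation}\label{standard}\lambda(f',\mu)c=\chi(f')\sum_jc_j\,\mu_*\phi_j\otimes X_j(f').\end{equation}
This has the form (\ref{finite}), with $w=(\chi,y)$, and it spans at $f$. Spanning is an open condition in families, by (R). By the preceding proof, holomorphic curves near $f$ lie near $K$ in $W$. So this datum spans on a neighborhood of $f$ in $\M$. Finitely many such neighborhoods cover $\M$.
\end{proof}

\section{Gromov--Witten invariants as integrals of differential forms}\label{forms}

\subsection{Integration over the thickenings}

Fix a system which spans on $\M$. Choose finitely many thickenings $W_\alpha$, with groups $G_\alpha$, and cutoffs $\chi_\alpha$ whose sum is positive on $\M$. Take each $\chi_\alpha$ inside the smaller neighborhood of Theorem \ref{thick}(\ref{t2}), and take $W_\alpha$ small enough that its holomorphic curves belong to $\M$. On the set $\mathcal U$ where $\sum\chi_\alpha>0$, normalize the $\chi_\alpha$ to a partition of unity $\rho_\alpha$. Compactness of the sets $L_\alpha$ gives:
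\begin{itemize}
\item[(C)] Any sequence of solutions in $\mathcal U$ with $a\to0$ has a subsequence which converges, in some $W_\alpha$, to a curve of $\M$.
\end{itemize}

For each datum choose a top degree form $\tau_i$ on $(\CC^{r_i})^{d_i}$ which is symmetric in the $d_i$ factors, has integral $1$, and has small support around $0$. Their product defines a closed form $\tau$ in the variable $a$ on each $W_\alpha$. If the supports are small enough, $L_\alpha\cap\operatorname{supp}\tau$ lies in any given neighborhood of $L_\alpha\cap\{a=0\}$. Then $\rho_\alpha\tau$ is $\Cr$ with complete support, and $\psi$ is defined near this support. For a refined form $\theta$ defined compatibly on families near $\M$, put
\begin{equation}\label{int}\int_{[\M]}\theta:=\sum_\alpha\frac1{|G_\alpha|}\int_{W_\alpha}\rho_\alpha\,\theta\wedge\tau .\end{equation}
Define $\int_{[\M]|_{\gamma}}\theta$ by restricting to curves with tropical part $\gamma$. By (I), the integral (\ref{int}) is a finite sum of such contributions.

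\begin{lemma}\label{stokes}
These integrals do not depend on the $W_\alpha$ and $\rho_\alpha$, once the support of $\tau$ is small. Also $\int_{[\M]}d\theta=0$, and $\int_{[\M]|_\gamma}d\theta=0$ if $\theta$ is generated by functions.
\end{lemma}

\begin{proof}
By Theorem \ref{thick}(\ref{t1}) and Lemma \ref{marking}, changes of marking are $\Cr$ local isomorphisms. So $W_\alpha$ is a $|G_\alpha|$-fold cover of an oriented orbifold of unmarked solutions.

On the overlap of two neighborhoods $\alpha$ and $\beta$, consider (\ref{eq}) with all the data used by either. The data not used by $\alpha$ vanish there. So these solutions form a vector bundle over the orbifold of $\alpha$, and the additional $\tau_i$ integrate to $1$ on its fibers. The same is true for $\beta$. Hence a form supported in the overlap has the same integral in both thickenings. Given two partitions of unity, (C) shows that both sum to $1$ on all the solutions involved. Inserting their product proves the first claim.

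By Stokes' theorem on $W_\alpha$, and the agreement on overlaps,
\[\int_{[\M]}d\theta=-\sum_\alpha\frac1{|G_\alpha|}\int_{W_\alpha}d\rho_\alpha\wedge\theta\wedge\tau=-\int_{[\M]}\Big(\sum_\alpha d\rho_\alpha\Big)\wedge\theta=0 .\]

For the last claim we need Stokes' theorem on the part of a chart over a single tropical point. Pass to a refinement on which the form is generated by functions, and replace each polytope containing the point by its tangent cone. Functions extend to this completion, so the form extends, with complete support. Forms of top degree vanish away from the apex. So Stokes' theorem on the completion is the required statement. Since $\rho_\alpha\tau$ is generated by functions, the computation above applies.
\end{proof}

\subsection{Poincar\'e duals and invariance}

Suppose $\ex X$ is oriented. Choose a metric on $\ex X$, and a Thom form $\sigma$ on $T\ex X$ supported near the zero section. The map $\Exp:\psi^*T\ex X\to\ex X$ is a submersion near the support of $\sigma$. Put
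\begin{equation}\label{eta}\eta:=\sum_\alpha\frac1{|G_\alpha|}\Exp_!(\rho_\alpha\,\tau\wedge\sigma).\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(\ref{m2}) and (\ref{m3})]
The proof of Lemma \ref{stokes} shows that $\eta$ is closed and does not depend on the partition of unity. Let $\theta$ be closed. The projection formula gives $\int_{\ex X}\theta\wedge\eta=\int_{[\M]}\psi^*\theta'$, where $\theta'$ is the integral of $\Exp^*\theta\wedge\sigma$ along the fibers of $T\ex X\to\ex X$. Scaling these fibers to zero shows that $\theta'-\theta$ is exact. So $\eta$ is the required Poincar\'e dual.

For a family of targets, use the vertical tangent bundle of $\hat{\ex X}$ in (\ref{eta}). The map $\Exp$ is still a submersion, because $W_\alpha\to\ex G$ is one. The fibers of $W_\alpha\to\ex G$ are finite covers of the spaces of solutions for the restricted obstruction system. So (\ref{m3}) is base change for integration along the fiber.

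For independence of choices, apply this construction to $\ex B\times S^1\to S^1$, with $t$ the angle. First consider a change of $\tau_i$. The new form is $\tau_i+d\varsigma_i$, with $\varsigma_i$ symmetric and of small support. The closed forms $\tau_i+d(\sin^2 t\,\varsigma_i)$ on $W_\alpha\times S^1$ join the two choices. So we may shrink the supports as much as we like.

Now take two systems $\lambda$ and $\lambda'$. Use their union, with the equation
\begin{equation}\label{homotopy}\dbar f=\cos t\,\lambda(f)a+\sin t\,\lambda'(f)a' .\end{equation}
This spans for every $t$. Interpolate the metrics and the forms $\sigma$ as well. At $t=0$ the variable $a'$ is free and integrates out, and at $t=\pi/2$ the same is true of $a$. So the two forms $\eta$ are restrictions of one closed, completely supported form on $\ex X\times S^1$. Hence they are cohomologous. The argument of Lemma \ref{stokes}, with boundary, over $t\in[0,\pi/2]$ shows that the two values of $\int_{[\M]}\psi^*\theta$ agree. It does the same for each tropical contribution when $\theta$ is generated by functions.
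\end{proof}

If $\psi$ is itself a submersion on each $W_\alpha$, then scaling the fibers of $T\ex X$ to zero is a homotopy through submersions. So $\sigma$ may be omitted. In particular, the class $\eta$ associated to $\EV$ is represented by
\begin{equation}\label{etaEV}\sum_\alpha\frac1{|G_\alpha|}\EV_!(\rho_\alpha\tau).\end{equation}

\subsection{The virtual moduli space}

\begin{proof}[Proof of Theorem \ref{main}(\ref{m1})]
Take a small $a^0\in\prod_i(\CC^{r_i})^{d_i}$. Each ordering of the sets $A_i(f)$ turns $a^0$ into an element $a\in\E(f)$. Giving equal weights to the resulting sections $\lambda(f)a$ defines a multiperturbation. Its solution space $[\M]$ is given in each $W_\alpha$ by the average of the corresponding level sets of $a$.

By Sard's theorem on each stratum, and compactness of the $L_\alpha$, all these levels are regular for an open dense set of $a^0$. Then $[\M]$ is an oriented weighted branched exploded orbifold with complete polytopes. It is compact because it is covered by closed subsets of the $L_\alpha$. If $\M$ is cut out transversely, $a^0=0$ is regular. A generic path gives a cobordism between two values of $a^0$. A generic level of $(a,a')$ in (\ref{homotopy}) gives a cobordism between two systems.

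It remains to justify the notation in (\ref{int}). For closed $\theta$, the weighted integral $I(a^0)$ of $\psi^*\theta$ over $[\M]$ is symmetric and continuous on the set of regular values. If $\tau$ is supported in that set, Fubini's theorem identifies (\ref{int}) with $\int I\tau$. This number does not depend on $\tau$. Concentrating $\tau$ at the permutations of $a^0$ shows that it equals $I(a^0)$. The same argument applies to the tropical contributions of forms generated by functions.
\end{proof}

\begin{remark}
Here is an outline of why these are the same invariants as in \cite{egw}; nothing in this paper depends on it. A branch of a multiperturbation from \cite{egw} depends on $f'$ through $f'(z)$, the positions of finitely many points, and the values of $f'$ at those points. So near each point of $K$ it has the form (\ref{finite}), with $\Lambda$ depending also on $p$. The proof of Theorem \ref{thick} allows this. Using a spanning, finite dimensional space of such multiperturbations as the second term in (\ref{homotopy}) gives a weighted branched cobordism between the two virtual moduli spaces.
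\end{remark}

\section{Gluing along a tropical curve}\label{gluing}

Put $\M=\M_{g,[\gamma],E}$. Suppose first that an internal edge of $\gamma$ has slope zero. Changing the length of this edge preserves the equations (\ref{P}) and does not change $\EV$. So at each curve of $W_\alpha$ with tropical part $\gamma$, there is a nonzero integral vector killed by $d\EV$ and by $\tau$. The top degree form $\EV^*\theta\wedge\tau$ vanishes there, and both sides of the gluing formula are zero. From now on, $m_e>0$ for all internal edges.

\subsection{Matched tuples}

Consider tuples $(f_v)$, where $f_v$ is a curve in $\check{\ex B}_v$ with the ends of $\gamma_v$. A tuple is \emph{matched} if its two evaluations in $\ex Z_e$ agree for each internal edge $e$. Give matched tuples the topology induced from the product. Let $\N$ be the set of matched holomorphic tuples of total genus $g-g_\gamma$ and total energy $E$. For a matched tuple, let $\Gamma_0$ consist of the sections which agree at the two ends belonging to each internal edge, and vanish at the other ends. Obstruction data for $\N$ need only be defined on matched tuples.

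\begin{lemma}\label{tuples}
With this meaning of $\Gamma_0$, any system which spans on $\N$ has thickenings satisfying Theorem \ref{thick}(\ref{t1}), (\ref{t2}) and (\ref{t4}). Formula (\ref{int}) defines integrals of closed forms over $[\N]$ which are independent of choices.
\end{lemma}

\begin{proof}
Each space of holomorphic curves in $\check{\ex B}_v$ is covered by finitely many compact sets $L_\alpha\cap\{a=0\}$, and $\EV$ is a submersion on the $W_\alpha$. So $\N$ is compact by (F). Markings are defined one vertex at a time, and the proof of Lemma \ref{cutoff} is unchanged.

In the proof of Theorem \ref{thick}, use the product of the models for the $f_v$. After imposing $\kappa=0$, and before imposing $w=w(f')$, take the fiber product with $\Delta$. This is transverse, because by the spanning condition a solution of $D_f\xi=\lambda(f)\dot a$ can have arbitrary jumps across the internal edges. By (F), this step preserves completeness of polytopes and property (\ref{t2}). It adds the complex spaces $T\ex Z_e$ of the internal edges to the target of (\ref{lin}). The rest of that proof, and section \ref{forms}, are unchanged.
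\end{proof}

The dilations $c\mathfrak t^{x}\mapsto c\mathfrak t^{rx}$, for $r>0$, act on $\check{\ex B}_v$, on $\ex Z_e$ and on tuples. They preserve jets and matching, so they act on the thickenings. The polytopes of these thickenings are cones, and the apex corresponds to tuples with tropical parts $\gamma_v$. By (I), a dilation invariant, compactly supported form of top degree vanishes away from the apex.

\subsection{Cutting and gluing}

Suppose that the vertices of a matched tuple lie close to the apexes, where each $\check{\ex B}_v$ coincides with $\ex B$. In a chart of $\ex B$, the two ends belonging to an internal edge $e$ have the form $c\tilde z^{u_e}$ and $c'\tilde z'^{-u_e}$. They glue by the relation $\tilde z\tilde z'=\tilde t_e$ exactly when
\begin{equation}\label{roots}\tilde t_e^{\,u_e}=c'/c .\end{equation}
Matching says that (\ref{roots}) has a solution. There are then exactly $m_e$ solutions, and they differ by roots of unity. Their tropical part is close to the length of $e$, so it is positive. Each choice of solutions therefore gives a curve in $\ex B$, and all these curves have the same jet. Conversely, a curve whose tropical part is close to $\gamma$, possibly with additional short edges, can be cut along the edges of $\gamma$ to give a matched tuple.

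After a dilation, any matched tuple can be glued. So every matched tuple determines a jet in $\ex B$. By Definition \ref{top}, this operation is continuous. It sends $\N$ into $\M$, and identifies the spaces $\Gamma_0$ and $Y$ and the operators $D_f$.

Choose a spanning system on $\M$ made of the data (\ref{standard}). Its open sets, markings, cutoffs and maps $\lambda$ depend only on jets, so they pull back to matched tuples. They are built from $\sm q$, the points $y$, and values of $df$ at nonspecial points, and these are smooth functions of the tuple. We obtain a spanning system on $\N$.

Since $\theta$ is generated by functions, it extends to the tropical completion of $\End_{[\gamma]}\ex B$ at the point determined by $\gamma$. This completion is the product of the $\ex Z_e$ over the ends of $\gamma$. The extension $\check\theta$ is closed and dilation invariant.

\begin{lemma}\label{cover}
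$\displaystyle|\Aut\gamma|\int_{[\M]|_\gamma}\EV^*\theta=\Big(\prod m_e\Big)\int_{[\N]}\EV^*\check\theta$.
\end{lemma}

\begin{proof}
Use the system just described on both sides, with the same forms $\tau_i$. On the right, only tuples with tropical parts $\gamma_v$ contribute. The left side is an integral over solutions in $\ex B$ equipped with an isomorphism of their tropical part with $\gamma$. Cutting identifies these with matched solutions having tropical parts $\gamma_v$, equipped with solutions of (\ref{roots}). So cutting has degree $\prod m_e$, and it identifies the integrands. There are two points to check.

First, cutting is an oriented local diffeomorphism. Marked points on a glued curve $f$ also serve for the tuple. Cutting identifies $T\ex F\oplus\Gamma(f)$ with the variations of the tuple whose jump across each internal edge $e$ lies in $\CC u_e$. These are the variations which preserve matching to first order. By (\ref{roots}), the jump records the variation of $\log\tilde t_e$. This identification intertwines the linearizations (\ref{lin}). It is the identity on $\Gamma(f)$, and it is complex linear on the successive quotients $\bigoplus_e\CC$ and $\bigoplus_vT\ex F_v$. So it identifies the tangent spaces and their orientations.

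Second, each integral involves only solutions in its own neighborhood $\mathcal U$, and we must check that these correspond when $a$ is small. By (C) and continuity, small solutions for $\N$ glue to curves near $\M$. For the converse, take solutions $(f_n,a_n)$ in the neighborhood $\mathcal U$ of $\M$, with tropical part $\gamma$ and $a_n\to0$. By (C), a subsequence converges in a chart of some $W_\alpha$ to a holomorphic curve $f$. Only finitely many points of the polytope of this chart give $\gamma$. So we may assume that the $f_n$ lie over one such point, with the same identification with $\gamma$.

Replace $f$ by a point of the chart with the same smooth part, and with tropical part close to this point. It is still a limit of the $f_n$, and it can be cut to give an element of $\N$. By Definition \ref{top}, the cut $f_n$ converge to this element. So they eventually lie in any given neighborhood of $\N$.
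\end{proof}

\subsection{The gluing formula}

\begin{proof}[Proof of Theorem \ref{main}(\ref{m4})]
The forms $\eta_{g_v,E_v}$ defined by (\ref{eta}) are dilation invariant. Hence
\[\int_{\prod Z_e}\theta\wedge\Delta^*\bigwedge_v\eta_{g_v,E_v}=\int_{\ex Z}\check\theta\wedge\Delta^*\bigwedge_v\eta_{g_v,E_v}.\]
By Stokes' theorem, the right side depends only on the classes of these forms. So we may use the representatives (\ref{etaEV}), built from a spanning system at each vertex.

The union of these systems spans on $\N$. Its thickenings are the fiber products of $\prod_vW_{\alpha_v}$ with $\Delta$. On them we may use the products of the partitions of unity and of the forms $\tau$. All the spaces involved have even dimension, so there are no signs. Base change and the projection formula now give
\[\sum_{g_v,E_v}\int_{\ex Z}\check\theta\wedge\Delta^*\bigwedge_v\eta_{g_v,E_v}=\int_{[\N]}\EV^*\check\theta .\]
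The sum is finite by Gromov compactness. By Lemma \ref{tuples}, the right side does not depend on the obstruction system. Lemma \ref{cover} therefore completes the proof.
\end{proof}

\appendix

\section{An estimate on long cylinders}

This appendix adapts \cite{reg} and \cite{cem} to our topology. It uses a standard decay estimate; compare \cite[section 4.7]{MS}. On a fiber of $\mathcal C$, put $r=\max(|z|,|z'|)$ near a node, and $r=|z|$ near an end. Let $N_\varrho=\{r<\varrho\}$, with cylindrical coordinates $s+it$.

\begin{lemma}\label{decay}
There is an $\epsilon_0>0$ with the following property. Let $0<c<1/4$. Suppose that $\xi:N_{\varrho_0}\to\CC^n$ is continuous, is smooth away from the special point, has $d\xi\in L^2$, and satisfies
\[|\partial_s\xi+i\partial_t\xi|\le\epsilon_0|d\xi|+Mr^c,\qquad\|d\xi\|_{L^2(N_{\varrho_0}\setminus N_{\varrho_0/2})}\le M .\]
Then for $\varrho\le\varrho_0/4$, both $\|d\xi\|_{L^2(N_\varrho)}$ and the oscillation of $\xi$ on $N_\varrho$ are at most $C\varrho^c$. The constant $C$ does not depend on $\xi$ or on the fiber.
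\end{lemma}

\begin{proof}
Put $Q(\varrho)=\int_{N_\varrho}|d\xi|^2$. With $\omega_0$ the standard form on $\CC^n$,
\[Q(\varrho)=\int_{N_\varrho}|\partial_s\xi+i\partial_t\xi|^2+2\int_{N_\varrho}\xi^*\omega_0 .\]
By Stokes' theorem and Wirtinger's inequality on the boundary circles, the last term is at most $\varrho Q'(\varrho)$. So for $\epsilon_0\le1/2$ we have $Q\le2\varrho Q'+C\varrho^{2c}$. Together with the second hypothesis, this bounds $Q(\varrho_0/2)$. Integrating $(\varrho^{-1/2}Q)'\ge-C\varrho^{2c-3/2}$ then gives $Q\le C\varrho^{2c}$.

On an annulus of unit length at $r=\varrho$, apply the interior $W^{1,4}$ estimate to $\xi$ minus its mean. For small $\epsilon_0$, this bounds the oscillation there by $C\varrho^c$. Sum over such annuli.
\end{proof}

\begin{lemma}\label{unique}
In (R)(b), on each fiber close enough to the given one, $\nu$ is the only section of sufficiently small $C^0$ norm which vanishes at the $s_k$ and is sent into $V$. The bound on the norm does not depend on the fiber.
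\end{lemma}

\begin{proof}
Otherwise there are other solutions $\nu_n$, tending uniformly to $0$, on fibers converging to the given one. Subtract the equations for $\nu_n$ and $\nu$, and rescale. We get sections $\xi_n$ vanishing at the $s_k$, and $v_n\in V$, with
\[H(\nu_n)\nabla\xi_n+B_n\xi_n=v_n,\qquad\sup|\xi_n|+|v_n|=1 .\]
Here $B_n$ is the derivative of $E(\cdot)+H(\cdot)\nabla\nu$, averaged along the segment from $\nu$ to $\nu_n$. The coefficients converge uniformly to those of $D$.

A $\Cr$ section which vanishes on edges is $O(r^c)$ for some $c>0$, uniformly in the fiber. Indeed, it is bounded by a power of the smooth monomials which vanish where $r=0$, and each of these has a power divisible by $z$ or $z'$. This applies to the derivative of $E$, to $\nabla\nu$, to the connection form and to a frame of $V$. Hence $B_n$ and $v_n$ are $O(r^c)$.

Interior estimates bound $\xi_n$ in $W^{1,4}$ away from the special points, and Lemma \ref{decay} gives equicontinuity at the special points. So a subsequence converges uniformly to a pair $(\xi,v)\neq0$. The section $\xi$ is continuous on $\Sigma$, vanishes at the $s_k$, and satisfies $D\xi=v$ away from the special points. In a disc coordinate at a special point, $\partial_{\bar z}\xi=O(|z|^{\delta-1})$ for all $\delta<1$. So $\xi$ is H\"older of every exponent less than $1$, and interior estimates on the cylinder show that it is $\Cr$. This contradicts the hypothesis of (R)(b).
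\end{proof}

\begin{lemma}\label{coarser}
A sequence which converges in the sense of \cite{cem} converges in the sense of Definition \ref{top}.
\end{lemma}

\begin{proof}
In \cite[section 1]{cem}, $f_n$ is the restriction of a map $\hat f^n$ to a fiber of a fixed family of domains, with complex structure $j_n$. The fibers converge, and $\hat f^n$ and $j_n$ converge in $\Cr$. So the marked domains converge in Deligne--Mumford space. The resulting parametrizations converge smoothly away from the special points.

Near a special point, $f_n$ has the form required by Definition \ref{top} in a coordinate $\tilde z_0$ of the fixed family, with uniform exponential decay of $dg$. Our holomorphic coordinate is $\tilde z=\tilde z_0\exp(\xi_n)$, where $|\dbar\xi_n|\le Cr^c(1+|d\xi_n|)$, because $j_n$ is standard on edges. Lemma \ref{decay} and interior estimates show that the oscillation and the derivative of $\xi_n$ on $N_\varrho$ are $O(\varrho^c)$, uniformly in $n$. So $\xi_n$ converges in $C^1$, and $f_n$ has the required form in the coordinate $\tilde z$ too.
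\end{proof}

\end{document}
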